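\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\def\cL{\mathcal L}
\def\mR{\mathbb R}
\def\mP{\mathbb P}
\def\mE{\mathbb E}
\def\sB{\mathscr B}
\def\1{\mathbf 1}
\def\d{\,\mathrm d}
\def\e{\mathrm e}
\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[The critical modulus for the martingale problem]{Non-local operators with low singularity kernels: the critical modulus of continuity for the martingale problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

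\begin{abstract}
We study the martingale problem for
\[
\cL u(x)=\int_{\mR^d}(u(x+z)-u(x))\,a(x,z)J(z)\d z,
\]
where $J$ is the jump kernel of a subordinate Brownian motion whose exponent $\psi$ varies slowly, or regularly with index less than one. For slowly varying $\psi$, Hu and Zhao proved well-posedness when the modulus of continuity of $a$ in $x$ is a negative power of $\psi(1/r)$, and conjectured that uniform continuity suffices. We show that the critical modulus is $(\log\psi(1/r))^{-1/2}$. A small multiple of it implies well-posedness, while for a large multiple uniqueness can fail from every starting point. In particular, the conjecture is false. We also prove a Krylov-type estimate with the optimal rearrangement invariant norm under a square-Dini condition. Without that condition the process can be unique and still spend almost all its time in a Lebesgue null set.
\end{abstract}

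\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Stroock and Varadhan \cite{SV}, a uniformly elliptic second order operator with bounded continuous coefficients determines a unique diffusion. Less is known for jump processes. For stable-like operators, with jump kernel $a(x,z)|z|^{-d-\alpha}$ and $a$ rough in $z$, the martingale problem has been solved under H\"older or Dini-type conditions in $x$; see for instance \cite{BT,Jin,MP}. Choi--Kang--Park \cite{CKP} recently treated H\"older coefficients and more general kernels of positive order. Examples of non-uniqueness for other classes of jump operators appear in \cite{BBCK,KK}.

The analytic theory of stable-like operators has lately gone further. Ryu \cite{Ryu} proved Sobolev estimates for Dini coefficients, and showed that they can fail for a coefficient with modulus of order $(\log\frac1r)^{-1/2}$. Dong--Jung--Kim \cite{DJK} then identified the square-Dini condition as the right one for $L^p$-estimates. Jiang--Xu \cite{JX} gave a counterexample to integral Aleksandrov--Bakelman--Pucci estimates for a uniformly elliptic non-local operator.

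\medskip

Our main interest is in operators of order zero, such as
\begin{equation}\label{eq:L}
Lu(x)=\int_{B_1}(u(x+z)-u(x))\frac{a(x,z)}{|z|^d}\d z .
\end{equation}
For $a=1$ this is, up to a constant factor, the principal part of the logarithmic Laplacian of Chen--Weth \cite{CW}. Regularity for such operators is studied in \cite{KM,CLS,BRSS}. The work closest to ours is that of Hu and Zhao \cite{HZ}. They proved Schauder estimates for a class of operators containing $L$. They also proved that the martingale problem is well-posed and that its solution obeys a Krylov-type estimate in an Orlicz space \cite[Theorem 1.4]{HZ}. For $L$, they require $a$ to have modulus of continuity $(\log\frac1r)^{-\theta}$ in $x$, for some $\theta>0$. In \cite[Remark 1.6(i)]{HZ} they ask whether uniform continuity is enough, and state their belief that it is. This leads to two questions.
\begin{enumerate}
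\item[({\bf Q}$_1$)] How much continuity of $a$ is needed for uniqueness in the martingale problem?
\item[({\bf Q}$_2$)] How much is needed for a Krylov-type estimate, and what is the best such estimate?
\end{enumerate}
The two questions turn out to have different answers, and uniform continuity is sufficient for neither. In this paper we
\begin{itemize}
\item determine the critical modulus for uniqueness, up to a constant factor (Theorems \ref{Thm:1}(a) and \ref{Thm:2}(a));
\item prove the optimal Krylov-type estimate under a square-Dini condition, and show that this condition is sharp (Theorems \ref{Thm:1}(b) and \ref{Thm:2}(b)).
\end{itemize}

\subsection{Main results and examples}
Let $\phi$ be the Laplace exponent of a driftless subordinator, and put
\[
\psi(R)=\phi(R^2),\qquad \rho(r)=1/\psi(1/r).
\]
Let $\nu(\mathrm dz)=J(z)\d z$ be the L\'evy measure of the corresponding subordinate Brownian motion in $\mR^d$, $d\ge1$, so that $\psi(|\xi|)=\int(1-\cos\xi\cdot z)\,\nu(\mathrm dz)$. The kernel $J$ is a positive, continuous, non-increasing function of $|z|>0$, and we also write $J(|z|)$ for $J(z)$. We consider
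\begin{equation}\label{eq:cL}
\cL u(x)=\int_{\mR^d}\delta_zu(x)\,a(x,z)\,\nu(\mathrm dz),\qquad \delta_zu(x):=u(x+z)-u(x).
\end{equation}

\begin{assumption}\leavevmode
\begin{enumerate}
\item[$(\Phi)$] $\psi$ is unbounded and regularly varying at infinity with index $\alpha\in[0,1)$.
\item[(A)] $a$ is Borel, and $c_0\1_{B_{\rho_0}}(z)\le a(x,z)\le c_0^{-1}$ for some $c_0,\rho_0\in(0,1)$ and all $x,z$.
\end{enumerate}
\end{assumption}

The setting of \cite{HZ} is $\alpha=0$. No symmetry or continuity in $z$ is assumed. We measure continuity in $x$ by
\[
\omega_a(r)=\sup_{z}\sup_{|x-y|\le r}|a(x,z)-a(y,z)|,\qquad
\kappa(a)=\limsup_{r\to0}\ \omega_a(r)\sqrt{\log\psi(1/r)} .
\]
The decreasing rearrangement of a function $f\ge0$ on $\mR^d$ is denoted by $f^*:(0,\infty)\to[0,\infty]$.

\begin{theorem}[Well-posedness and Krylov-type estimate]\label{Thm:1}
Assume $(\Phi)$ and {\rm(A)}.
\begin{enumerate}[(a)]
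\item There is $\kappa_0=\kappa_0(d,\psi,c_0,\rho_0)>0$ such that, if $\kappa(a)<\kappa_0$, the martingale problem $(\cL,\mu)$ has exactly one solution for every initial law $\mu$. The solutions $\mP_x$ of $(\cL,\delta_x)$ form a strong Markov family.
\item Suppose that $\alpha<d/2$ and
\begin{equation}\label{eq:SD}
\int_0^1\omega_a(r)^2\,\frac{\mathrm d\rho(r)}{\rho(r)}<\infty .
\end{equation}
Then $\kappa(a)=0$, and for all $x\in\mR^d$, $\lambda>0$ and Borel $f\ge0$,
\begin{equation}\label{eq:Krylov}
\mE_x\int_0^\infty \e^{-\lambda t}f(X_t)\d t\le C\Big(1+\frac1\lambda\Big)\int_0^1f^*(r^d)\d\rho(r),
\end{equation}
where $C$ depends only on $d,\psi,c_0,\rho_0$ and $\omega_a$.
\end{enumerate}
\end{theorem}

Our second result shows that both continuity hypotheses are sharp, even among arbitrarily small perturbations of a given symmetric translation invariant operator.

\begin{theorem}[Sharpness]\label{Thm:2}
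Assume $(\Phi)$. Let $h=h(z)$ be an even function satisfying {\rm(A)}, and let $\eta\in(0,\frac18]$. In each statement below, $a$ is even in $z$, $|a-h|\le\eta h$, and $a(\cdot,z)\in C_b^\infty$ for every $z$.
\begin{enumerate}[(a)]
\item There is a coefficient $a$ with $\kappa(a)\le\kappa_1=\kappa_1(d,\psi,c_0,\rho_0)<\infty$ such that $(\cL,\mu)$ has at least two solutions for every initial law $\mu$.
\item Let $\omega:(0,1]\to(0,\infty)$ be non-decreasing, with $\omega(0+)=0$, $\omega/\rho^{1/4}$ non-increasing and $\int_0^1\omega^2\d\rho/\rho=\infty$. There are a coefficient $a$ with $\omega_a\le\omega$ on $(0,1]$ and a Borel set $E$ of Lebesgue measure zero such that, for every solution of the martingale problem for $\cL$,
\[
\int_0^\infty\1_{\mR^d\setminus E}(X_t)\d t=0\quad\text{almost surely}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{Rem:1}\leavevmode
\begin{enumerate}[(i)]
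\item Since $\kappa(a)<\infty$ implies $\omega_a(0+)=0$, Theorem \ref{Thm:2}(a) answers the question in \cite[Remark 1.6(i)]{HZ} in the negative. We do not determine the best values of $\kappa_0$ and $\kappa_1$.
\item The hypothesis of \cite[Theorem 1.4]{HZ} is $\omega_a\lesssim\rho^\theta$ for some $\theta>0$, which implies \eqref{eq:SD}. The estimate there involves the Luxemburg norm $\|f\|_A$ of an $N$-function with $A(t)\gtrsim[\psi^{-1}(t^{1+\eps})]^d$. For such $A$ and $r\le1$,
\[
f^*(r^d)\le\|f\|_A\,A^{-1}(r^{-d})\le C_A\|f\|_A\,\rho(r)^{-1/(1+\eps)},
\]
so \eqref{eq:Krylov} implies the Orlicz bound for each $\lambda>0$.
\item The right side of \eqref{eq:Krylov} is optimal among rearrangement invariant norms. Indeed, \eqref{eq:nu1} and \eqref{eq:exit} below give $\mE_x\int_0^\infty\e^{-\lambda t}\1_{B_r(x)}(X_t)\d t\ge c_\lambda\rho(r\wedge1)$. By the layer cake formula, \eqref{eq:Krylov} can therefore be reversed, up to a constant depending on $\lambda$, whenever $f$ is a non-increasing function of the distance to $x$.
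\end{enumerate}
\end{remark}

For the operator \eqref{eq:L} the two theorems read as follows.

\begin{corollary}\label{Cor:L}
Consider $L$ with a Borel coefficient $a$ bounded between two positive constants, and put $\ell(r)=\log\log\frac1r$.
\begin{enumerate}[(a)]
\item If $\omega_a=o(\ell^{-1/2})$ as $r\to0$, the martingale problem for $L$ is well-posed.
\item There are coefficients $a$, arbitrarily close to $1$ in the uniform norm and with $\omega_a=O(\ell^{-1/2})$, for which uniqueness fails from every starting point.
\item If $\omega_a=O(\ell^{-\theta})$ for some $\theta>\frac12$, then for $f\ge0$,
\[
\mE_x\int_0^\infty \e^{-\lambda t}f(X_t)\d t\le C\Big(1+\frac1\lambda\Big)\int_0^1\frac{f^*(s)}{s\log^2(\e/s)}\d s .
\]
\end{enumerate}
\end{corollary}

\begin{example}
Let $\psi(R)=R^\alpha$ with $\alpha\in(0,1)$, so that $\cL$ is stable-like. The critical modulus for uniqueness is then $(\log\frac1r)^{-1/2}$, and \eqref{eq:SD} is the square-Dini condition used in \cite{DJK}. To our knowledge, Theorems \ref{Thm:1}(a) and \ref{Thm:2}(a) are new in this case as well.
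\end{example}

\begin{example}\label{Ex:gap}
Let $\omega=(\Lambda\log\Lambda)^{-1/2}$ with $\Lambda(r)=\log(\e^{10}+\psi(1/r))$. Theorem \ref{Thm:2}(b) applies, and its coefficient has $\kappa(a)=0$. The martingale problem is thus well-posed, although all its occupation measures are singular.
\end{example}

\subsection{Approach}
The classical proof of uniqueness combines an $L^p$-estimate with a Krylov-type estimate. Example \ref{Ex:gap} shows that this cannot give Theorem \ref{Thm:1}(a). We work instead with the equation satisfied by the occupation measure, and allow that measure to be singular.

We use the intrinsic dyadic scales $\psi(|\xi|)\approx2^k$ of \cite{KM,HZ}, and split the coefficient at each scale into a smooth part and a remainder. This splitting, and the role of square-Dini conditions for $L^2$ bounds, go back to Coifman--Meyer \cite{CM}; see \cite{DJK} for Littlewood--Paley methods for stable-like operators. Two further observations take us past the square-Dini condition. First, a perturbation with critical modulus is bounded in a norm which gives the $k$-th scale a weight of about $k^{1/4}$. Second, for bounded initial densities, positivity forces every occupation measure into the dual space. General initial laws are reached by restarting the process at a jump time.

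The counterexample to uniqueness adapts the majority mechanism of Bramson--Kalikow \cite{BK} for $g$-measures. The coefficient biases each block of lacunary frequencies according to the sign of an average over the next block, so a sign chosen at infinite frequency is never forgotten. The thresholds also have analogues in that theory. Square summable variations give uniqueness \cite{JO}, as do variations of order $o(n^{-1/2})$ \cite{JOP}, while variations in $\ell^{2+\eps}$ do not \cite{BHS}. We use none of these results. Our proof rests on explicit test functions and a Lindeberg-type telescoping sum.

\smallskip
{\bf Organization.} Section \ref{Sec:Pre} collects facts on kernels and martingale problems. Section \ref{Sec:Dec} contains the frequency estimates, which are applied to Poisson equations in Section \ref{Sec:PE}. Theorem \ref{Thm:1} is proved in Section \ref{Sec:MP}. Theorem \ref{Thm:2} and Corollary \ref{Cor:L} are proved in Section \ref{Sec:Ex}.

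\smallskip
{\bf Notations.} Assumptions $(\Phi)$ and (A) are in force throughout. Unless stated otherwise, the constants $c,C$ and those implicit in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $d,\psi,c_0,\rho_0$. The spectrum of a function is the support of its Fourier transform, $\|\cdot\|_\infty$ is the supremum norm, and $|E|$ is Lebesgue measure.

\section{Preliminaries}\label{Sec:Pre}

\subsection{Regular variation and jump kernels}
Both $\psi$ and $\rho$ are increasing homeomorphisms of $(0,\infty)$. Fix $\gamma\in(\alpha,1)$, with $\gamma<d/2$ if $\alpha<d/2$. Concavity of $\phi$ and Potter's bound \cite[Theorem 1.5.6]{BGT} give, for $t\ge1$,
\begin{equation}\label{eq:scale}
\psi(tR)\le t^2\psi(R)\quad(R>0),\qquad \psi(tR)\lesssim t^\gamma\psi(R)\quad(R\ge1).
\end{equation}

\begin{lemma}
There is $r_*\in(0,\rho_0/4)$ such that
\begin{align}
&\int(1\wedge R^2|z|^2)\,\nu(\mathrm dz)\lesssim\psi(R),&&R>0,\label{eq:nu2}\\
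&\int(1\wedge R|z|)\,\nu(\mathrm dz)\lesssim\psi(R),&&R\ge1,\label{eq:nu1}\\
&\nu(2r<|z|<\rho_0)\gtrsim1/\rho(r),\qquad J(r)\lesssim r^{-d}/\rho(r),&&0<r\le r_*.\label{eq:nulow}
\end{align}
\end{lemma}
\begin{proof}
The average of $1-\cos\xi\cdot z$ over $\xi\in B_R$ is comparable to $1\wedge R^2|z|^2$, which gives \eqref{eq:nu2}. Consequently
\[
\int(1\wedge R|z|)\,\nu(\mathrm dz)=\int_0^1\nu(|z|>t/R)\d t\lesssim\int_0^1\psi(R/t)\d t\lesssim\psi(R)\int_0^1t^{-\gamma}\d t,
\]
and \eqref{eq:nu1} follows. For $\theta\in(0,1)$ and $R\ge1$,
\[
\psi(R)\le2\nu(|z|>\theta/R)+\theta\int\Big(1\wedge\frac{R|z|}\theta\Big)\nu(\mathrm dz)\le2\nu(|z|>\theta/R)+C\theta^{1-\gamma}\psi(R).
\]
Fix $\theta$ with $C\theta^{1-\gamma}\le\frac12$ and take $R=\theta/(2r)$. Then $\nu(|z|>2r)\gtrsim\psi(1/r)$ for small $r$. Since $\psi$ is unbounded and $\nu(|z|\ge\rho_0)<\infty$, the first bound in \eqref{eq:nulow} follows. The second follows from $J(r)|B_r\setminus B_{r/2}|\le\nu(|z|\ge r/2)$ and \eqref{eq:nu2}.
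\end{proof}

\subsection{Martingale problems}
Let $X$ be the canonical process on the Skorokhod space $D([0,\infty),\mR^d)$, with its right-continuous filtration. A probability $\mP$ solves $(\cL,\mu)$ if $X_0$ has law $\mu$ and $f(X_t)-f(X_0)-\int_0^t\cL f(X_s)\d s$ is a martingale for all $f\in C_b^\infty$. The problem is well-posed if there is exactly one solution for every $\mu$. We use three standard facts.
\begin{enumerate}
\item[(F1)] If, for every $\mu$, any two solutions have the same one-dimensional marginals, then solutions are unique. If they also exist and $x\mapsto\mP_x$ is measurable, the strong Markov property holds \cite[Theorem 4.4.2 and Corollary 4.4.3]{EK}.
\item[(F2)] For an open set $U$, the stopped problem is the problem for the process stopped when $X_t$ or $X_{t-}$ first lies outside $U$. It involves $\cL f$ only on $U$. Well-posedness implies uniqueness for every stopped problem. Conversely, existence for all initial laws, together with uniqueness of the stopped problems for all initial laws and all members of a countable open cover, implies well-posedness \cite[Theorems 4.6.1 and 4.6.2]{EK}.
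\item[(F3)] Under any solution, the jump measure of $X$ has compensator $a(X_{t-},z)\nu(\mathrm dz)\d t$ \cite[Theorem II.2.42]{JS}.
\end{enumerate}
Apply optional stopping to a smooth cut-off which is $0$ on $B_{r/4}(y)$ and $1$ outside $B_{r/2}(y)$. For any solution of $(\cL,\mu)$ this gives
\begin{equation}\label{eq:exit}
\mP\Big(\sup_{s\le t}|X_s-y|\ge r\Big)\le\mu\big(B_{r/4}(y)^c\big)+C_d\|a\|_\infty\,t\int\Big(1\wedge\frac{|z|}r\Big)\nu(\mathrm dz).
\end{equation}

\begin{lemma}\label{Le:stab}
Let $a$ be continuous in $x$. Let $\cL_n$ be operators of the form \eqref{eq:cL}, with non-negative uniformly bounded coefficients, such that $\|\cL_nf-\cL f\|_\infty\to0$ for all $f\in C_b^\infty$. If $\mP^n$ solves $(\cL_n,\mu_n)$ and $\mu_n\to\mu$ weakly, then $(\mP^n)$ is tight and each limit point solves $(\cL,\mu)$.
\end{lemma}
\begin{proof}
Letting $r\to\infty$ in \eqref{eq:exit} gives compact containment. Since $\sup_n\|\cL_nf\|_\infty<\infty$ for each $f$ in the algebra $C_b^\infty$, tightness follows from \cite[Theorems 3.9.1 and 3.9.4]{EK}. As $\cL f$ is bounded and continuous, the martingale property passes to the limit \cite[Lemma 4.5.1]{EK}.
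\end{proof}

From now on, for $n\ge1$,
\begin{equation}\label{eq:Ln}
\cL_nu(x)=\int\delta_zu(x)\,a(x,z)J(|z|+1/n)\d z .
\end{equation}
This operator generates a Markov process with bounded jump rates, and $\|\cL_nf-\cL f\|_\infty\to0$ for $f\in C_b^\infty$ by dominated convergence. Hence $(\cL,\mu)$ has a solution whenever $a$ is continuous in $x$.

\section{Intrinsic dyadic decomposition and perturbation estimates}\label{Sec:Dec}

In this section we suppose that the global quantity
\[
[a]:=\sup_{r>0}\ \omega_a(r)\sqrt{\log(\e+\psi(1/r))}
\]
is finite.

\subsection{The decomposition}
For $k\ge0$ let $R_k=\psi^{-1}(2^k\psi(1))$. Then $R_0=1$, and $R_{k+1}\ge\sqrt2R_k$ by \eqref{eq:scale}. Put
\[
D_0=\{|\xi|\le1\},\qquad D_k=\{R_{k-1}<|\xi|\le R_k\}\quad(k\ge1),
\]
so that $1+\psi(|\xi|)\asymp2^k$ on $D_k$. Let $\Pi_k$ be the Fourier multiplier with symbol $\1_{D_k}$, and let $\Pi_{\le n}$ and $\Pi_{\ge n}$ be the corresponding sums. Set $\omega_0=\sup_r\omega_a(r)$ and $\omega_k=\omega_a(1/R_{k-1})$ for $k\ge1$. This sequence is non-increasing, and
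\begin{equation}\label{eq:omk}
\omega_k\lesssim[a](1+k)^{-1/2}.
\end{equation}
Let $\sB\subset C_b^\infty$ be the space of real $L^2$ functions with bounded spectrum. Fix a real even Schwartz function $\varrho$ with spectrum in $B_1$ and $|\hat\varrho|\le\hat\varrho(0)=\int\varrho=1$. Write $\varrho^R(x)=R^d\varrho(Rx)$.

Let $\cL_0$ be the operator with coefficient $a(0,z)$. Its symbol is $-q$, where $q(\xi)=\int(1-\e^{i\xi\cdot z})a(0,z)\nu(\mathrm dz)$. For $\lambda\ge\lambda_0:=1+2\nu(B_{\rho_0}^c)$, assumption (A) gives
\begin{equation}\label{eq:ell}
\operatorname{Re}(\lambda+q(\xi))\ge c_0(1+\psi(|\xi|)).
\end{equation}
Fix such a $\lambda$. Let $G:\sB\to\sB$ be the multiplier $(\lambda+q)^{-1}$, and let $T=(\cL-\cL_0)G$. Then
\begin{equation}\label{eq:T}
(\lambda-\cL)Gg=g-Tg,\qquad g\in\sB.
\end{equation}
For $g\in\sB$ write $g_k=\Pi_kg$ and $u_k=Gg_k$. By Plancherel's theorem, \eqref{eq:nu1} and \eqref{eq:ell},
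\begin{equation}\label{eq:uk}
\int\|\delta_zu_k\|_2\,\nu(\mathrm dz)\le\|u_k\|_2\int(2\wedge R_k|z|)\,\nu(\mathrm dz)\lesssim\|g_k\|_2 .
\end{equation}

\begin{lemma}\label{Le:split}
One can write $Tg_k=v_k+w_k$, with $v_k,w_k\in L^2\cap C_b$ and $v_0=0$, so that the following hold.
\begin{enumerate}[(i)]
\item For $k\ge1$, the spectrum of $v_k$ lies in $(D_{k-1}\cup D_k\cup D_{k+1})\cap B_{2R_k}$. Moreover, $\|\sum_kv_k\|_2\lesssim[a]\|g\|_2$.
\item $|w_k(x)|\lesssim\omega_k\int|\delta_zu_k(x)|\,\nu(\mathrm dz)$ for all $x$.
\item $\|\Pi_{\ge l}w_k\|_2\lesssim[a](1+\max\{k,l\})^{-1/2}\|g_k\|_2$ for all $l\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b(x,z)=a(x,z)-a(0,z)$. Put $b_0=0$ and $b_k(\cdot,z)=b(\cdot,z)*\varrho^{R_{k-1}/4}$ for $k\ge1$. Since $\omega_a(tr)\le(1+t)\omega_a(r)$, we have
\[
\|b_k\|_\infty\lesssim\omega_0,\qquad\|b-b_k\|_\infty\lesssim\omega_k .
\]
Define
\[
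v_k=\int b_k(\cdot,z)\,\delta_zu_k\,\nu(\mathrm dz),\qquad w_k=\int(b-b_k)(\cdot,z)\,\delta_zu_k\,\nu(\mathrm dz).
\]
These functions are bounded and continuous, they lie in $L^2$ by \eqref{eq:uk}, and (ii) holds.

The spectrum of $v_k$ lies in $\{\frac34R_{k-1}\le|\xi|\le\frac54R_k\}$. As $\frac43$ and $\frac54$ are less than $\sqrt2$, this gives the first claim in (i). The spectra thus have bounded overlap, and $\|v_k\|_2\lesssim\omega_0\|g_k\|_2$ by \eqref{eq:uk}. This gives the second claim.

For $l\le k+1$, (iii) follows from (ii), \eqref{eq:omk} and \eqref{eq:uk}. Let $l\ge k+2$. The spectrum of $b_l(\cdot,z)\delta_zu_k$ lies in the closed ball of radius $R_k+R_{l-1}/4\le(2^{-1/2}+\frac14)R_{l-1}<R_{l-1}$. Also $\Pi_{\ge l}v_k=0$. Therefore
\[
\Pi_{\ge l}w_k=\Pi_{\ge l}Tg_k=\Pi_{\ge l}\int(b-b_l)(\cdot,z)\,\delta_zu_k\,\nu(\mathrm dz),
\]
and the $L^2$ norm of this is $\lesssim\omega_l\|g_k\|_2$.
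\end{proof}

\subsection{A weighted norm}
We group the scales dyadically a second time. For $n\ge0$ and $g\in L^2$, put
\[
Q_n=\sum_{2^n\le k+1<2^{n+1}}\Pi_k,\qquad \|g\|_*=\sum_{n\ge0}2^{n/4}\|Q_ng\|_2 .
\]

\begin{proposition}\label{Prop:T}
$\|Tg\|_*\lesssim[a]\,\|g\|_*$ for all $g\in\sB$.
\end{proposition}
\begin{proof}
By the triangle inequality we may assume that $g=Q_pg$ for some $p$. By Lemma \ref{Le:split}(i), $Q_n\sum_kv_k=0$ unless $|n-p|\le1$. Hence $\|\sum_kv_k\|_*\lesssim[a]2^{p/4}\|g\|_2$.

At most $2^p$ of the $g_k$ are non-zero, so $\sum_k\|g_k\|_2\le2^{p/2}\|g\|_2$. Lemma \ref{Le:split}(iii) with $l=2^n-1$ now yields
\[
\Big\|\sum_kw_k\Big\|_*\lesssim[a]\,2^{p/2}\|g\|_2\sum_{n\ge0}2^{n/4}2^{-\max\{n,p\}/2}\lesssim[a]2^{p/4}\|g\|_2 .\qedhere
\]
\end{proof}

\subsection{An inequality for positive measures}
The next lemma is a form of Wiener's classical positivity argument. Its point is that the left side involves $|v|$, whose spectrum need not be bounded, while the right side sees only low frequencies of $m$.

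\begin{lemma}\label{Le:pos}
Let $m$ be a finite non-negative measure, and let $v\in\sB$ have spectrum in $B_{2R}$. Then
\[
\int|v|\d m\le C_d\|v\|_2\,\|\hat m\|_{L^2(B_R)} .
\]
\end{lemma}
\begin{proof}
By scaling, let $R=1$. There is a fixed even Schwartz function $\zeta$ with $v=v*\zeta$, so $\int|v|\d m\le\|v\|_2\||\zeta|*m\|_2$. Choose a Schwartz function $\theta\ge0$ with $\theta(0)>0$ and spectrum in $B_1$, for example the square of a suitable real function with spectrum in $B_{1/2}$. As $\zeta$ decreases rapidly, $|\zeta|\le\sum_ic_i\theta(\cdot-x_i)$ for the points $x_i$ of a fine lattice and a summable sequence $c_i\ge0$. Since $m\ge0$,
\[
\||\zeta|*m\|_2\le\sum_ic_i\|\theta*m\|_2\le C_d\|\hat m\|_{L^2(B_1)}.\qedhere
\]
\end{proof}

\section{Poisson equations and their adjoints}\label{Sec:PE}

\subsection{The adjoint equation}
If $\mP$ solves $(\cL,\mu)$, its occupation measure $m(E)=\mE\int_0^\infty\e^{-\lambda t}\1_E(X_t)\d t$ satisfies
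\begin{equation}\label{eq:adj}
\int(\lambda u-\cL u)\d m=\int u\d\mu,\qquad u\in C_b^\infty.
\end{equation}
Put $\Gamma(\mu)=\|\hat\mu/(1+\psi(|\cdot|))\|_2$. This is finite if $\mu$ is a probability with bounded density.

\begin{theorem}\label{Thm:adj}
There is $\kappa_0=\kappa_0(d,\psi,c_0,\rho_0)>0$ with the following property. Let $[a]\le\kappa_0$ and $\lambda\ge\lambda_0$, and let $\mu$ be a probability with $\Gamma(\mu)<\infty$. Then at most one finite non-negative measure $m$ solves \eqref{eq:adj}, and it satisfies
\begin{equation}\label{eq:growth}
\|\Pi_{\le n}m\|_2\le C\,\Gamma(\mu)\exp\Big(C\sum_{k<n}\omega_k^2\Big),\qquad n\ge0.
\end{equation}
\end{theorem}
\begin{proof}
{\bf Step 1: the estimate.} The numbers $H_n=\|\Pi_{\le n}m\|_2$ are finite because $\hat m$ is bounded. Let $g\in\sB$ with $g=\Pi_{\le n}g$ and $\|g\|_2\le1$. Taking $u=Gg$ in \eqref{eq:adj} and using \eqref{eq:T}, we get
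\[
\int g\d m=\int Gg\d\mu+\int\sum_{k\le n}v_k\d m+\sum_{k\le n}\int w_k\d m .
\]
The first term is $\lesssim\Gamma(\mu)$ by \eqref{eq:ell}. The second is $\lesssim[a]H_n$, by Lemma \ref{Le:split}(i) and Lemma \ref{Le:pos} with $R=R_n$. For the third, Lemma \ref{Le:split}(ii), Lemma \ref{Le:pos} with $R=R_k$, and \eqref{eq:uk} give
\[
\int|w_k|\d m\lesssim\omega_k\iint|\delta_zu_k|\d m\ \nu(\mathrm dz)\lesssim\omega_kH_k\|g_k\|_2 .
\]
Apply the Cauchy--Schwarz inequality in $k$ and take the supremum over $g$. Then
\[
H_n^2\lesssim\Gamma(\mu)^2+[a]^2H_n^2+\sum_{k\le n}\omega_k^2H_k^2 .
\]
Since $\omega_n\le[a]$, both terms on the right containing $H_n$ are absorbed if $\kappa_0$ is small. The discrete Gronwall inequality now gives \eqref{eq:growth}.

\smallskip
\noindent{\bf Step 2: uniqueness.} By \eqref{eq:omk} and \eqref{eq:growth}, after decreasing $\kappa_0$ we have $H_n\lesssim\Gamma(\mu)(1+n)^{1/4}$. So if $\tilde m$ is the difference of two non-negative solutions,
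\[
H:=\sup_n2^{-n/4}\|Q_n\tilde m\|_2<\infty .
\]
We claim that
\begin{equation}\label{eq:dual}
\Big|\int v\d\tilde m\Big|\le H\|v\|_*\qquad\text{for real }v\in L^2\cap C_b .
\end{equation}
For $v\in\sB$ this follows from Parseval's identity. In general, apply it to $v*\varrho^R$. These functions satisfy $\|v*\varrho^R\|_*\le\|v\|_*$, and converge to $v$ boundedly and at every point as $R\to\infty$. This proves \eqref{eq:dual}.

Take $g=Q_n\tilde m\in\sB$. By \eqref{eq:adj}, \eqref{eq:T}, \eqref{eq:dual} and Proposition \ref{Prop:T},
\[
\|Q_n\tilde m\|_2^2=\int g\d\tilde m=\int Tg\d\tilde m\le C\kappa_0H\,2^{n/4}\|Q_n\tilde m\|_2 .
\]
Thus $H\le C\kappa_0H$. For small $\kappa_0$ this forces $H=0$, so $\tilde m=0$.
\end{proof}

\subsection{Continuity for the approximate equations}
To pass to general initial laws we need an estimate of Kassmann--Mimica type \cite{KM} for the operators \eqref{eq:Ln}. Our kernels are non-symmetric and integrable, so we include a proof. It uses doubling of variables, in the manner of Ishii--Lions \cite{IL}.

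\begin{proposition}\label{Prop:cont}
There are $\beta\in(0,\frac12]$ and $C$ such that, for all $n\ge1$, all bounded Borel $u$ and all $x,y$,
\[
|u(x)-u(y)|\le C(\|u\|_\infty+\|\cL_nu\|_\infty)\,\rho^\beta(|x-y|+1/n).
\]
\end{proposition}
\begin{proof}
We first show that, for $0<s\le1$ and $0<\beta\le\frac12$,
\begin{equation}\label{eq:barrier}
\int\big(\rho^\beta(s+|z|)-\rho^\beta(s)\big)\,\nu(\mathrm dz)\le C\beta\rho^{\beta-1}(s),
\end{equation}
with $C$ independent of $\beta$. Let $t(z)=(\rho(s+|z|)/\rho(s))^{1/2}\ge1$. Since $t^{2\beta}-1\le2\beta(t-1)$, it suffices to prove $\int(t-1)\d\nu\lesssim1/\rho(s)$. For $|z|\le s$, \eqref{eq:scale} gives $t-1\le|z|/s$, and \eqref{eq:nu1} applies. For $i\ge0$, on the set $\{2^i\le\rho(|z|)/\rho(s)<2^{i+1}\}$ we have $t\lesssim2^{i/2}$. By \eqref{eq:nu2} this set has $\nu$-measure $\lesssim2^{-i}/\rho(s)$. Summing over $i$ proves \eqref{eq:barrier}.

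Normalize $\|u\|_\infty+\|\cL_nu\|_\infty\le1$, and set
\[
K=\sup_{x,y}\frac{u(x)-u(y)}{\rho^\beta(|x-y|+1/n)}<\infty .
\]
We may assume that $K>4\rho^{-\beta}(r_*)$. Given $0<\eps<K/2$, choose $x,y$ with $u(x)-u(y)\ge(K-\eps)\rho^\beta(s)$, where $s=|x-y|+1/n$. Then $s<r_*$. By the definition of $K$, both $u(x+z)-u(x)$ and $u(y)-u(y+z)$ are at most
\[
K\big(\rho^\beta(s+|z|)-\rho^\beta(s)\big)+\eps\rho^\beta(r_*).
\]
Let $k_x(\zeta)=a(x,\zeta-x)J(|\zeta-x|+1/n)$, and define $k_y$ likewise. Both dominate
\[
k(\zeta)=c_0J(2|\zeta-x|)\1_{\{s<|\zeta-x|<\rho_0/2\}},
\]
and $\int k\gtrsim1/\rho(s)$ by \eqref{eq:nulow}. Hence, by \eqref{eq:barrier},
\begin{align*}
-2&\le\cL_nu(x)-\cL_nu(y)\\
&=-(u(x)-u(y))\int k+\int(u-u(x))(k_x-k)+\int(u(y)-u)(k_y-k)\\
&\le-(c-C\beta)K\rho^{\beta-1}(s)+C_n\eps,
\end{align*}
where $C_n$ does not depend on $\eps,x,y$. Fix $\beta$ with $C\beta\le c/2$, and take $\eps$ with $C_n\eps\le1$. Then $K\lesssim\rho^{1-\beta}(r_*)$.
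\end{proof}

\section{Martingale problem}\label{Sec:MP}

Although occupation measures may be singular, the position just after a jump has a bounded density. Let $\tau_r=\inf\{t>0:|X_t-X_{t-}|>r\}$.

\begin{lemma}\label{Le:jump}
Let $\mP$ solve $(\cL,\mu)$ and let $r\le r_*$. Then $\mE\tau_r\lesssim\rho(r)$, and the law $\mu_r$ of $X_{\tau_r}$ has a density bounded by $Cr^{-d}$. The law of $X_{\tau_r+\cdot}$ solves $(\cL,\mu_r)$.
\end{lemma}
\begin{proof}
By (F3), for Borel $g\ge0$,
\[
\mE[g(X_{\tau_r});\tau_r<\infty]=\mE\int_0^{\tau_r}\!\!\int_{|z|>r}g(X_t+z)a(X_t,z)J(z)\d z\d t .
\]
Taking $g=1$ and using \eqref{eq:nulow} gives $\mE\tau_r\lesssim\rho(r)$. For general $g$, the right side is at most $c_0^{-1}J(r)\|g\|_1\mE\tau_r\lesssim r^{-d}\|g\|_1$. The last assertion follows from optional stopping, because the martingales in the definition have uniformly bounded increments over time intervals of a given length.
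\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
Let $\kappa_0$ be the constant of Theorem \ref{Thm:adj}. Existence was shown after \eqref{eq:Ln}.

\smallskip
\noindent{\bf Uniqueness when $[a]\le\kappa_0$.} Fix $\lambda\ge\lambda_0$ and $f\in C_b$. Let $u_n=(\lambda-\cL_n)^{-1}f$, so that $\|u_n\|_\infty\le\|f\|_\infty/\lambda$ and $\|\cL_nu_n\|_\infty\le2\|f\|_\infty$. Choose a subsequence converging on a countable dense set. By Proposition \ref{Prop:cont}, it converges everywhere to a bounded continuous function $u$. We claim that, for every $\mu$ and every solution $\mP$ of $(\cL,\mu)$,
\begin{equation}\label{eq:res}
\mE\int_0^\infty\e^{-\lambda t}f(X_t)\d t=\int u\d\mu .
\end{equation}

For the process generated by $\cL_n$, identity \eqref{eq:res} holds with $u_n$ in place of $u$. The integral inside the expectation is a bounded continuous functional of the path. So Lemma \ref{Le:stab} shows that \eqref{eq:res} holds for at least one solution of $(\cL,\mu)$. If $\mu$ has a bounded density, it then holds for all solutions, by Theorem \ref{Thm:adj}.

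For arbitrary $\mu$ and $\mP$, Lemma \ref{Le:jump} and the case just treated give
\[
\mE\int_0^\infty\e^{-\lambda t}f(X_{\tau_r+t})\d t=\mE u(X_{\tau_r}).
\]
As $r\downarrow0$, the times $\tau_r$ decrease, and their limit is $0$ almost surely since $\mE\tau_r\to0$. Right-continuity of the paths and dominated convergence yield \eqref{eq:res}.

Thus the Laplace transform of the right-continuous function $t\mapsto\mE f(X_t)$ is determined by $\mu$ for all $\lambda\ge\lambda_0$. Uniqueness follows from (F1).

\smallskip
\noindent{\bf Localization.} Suppose $\kappa(a)<\kappa_0$. Choose $\delta>0$ such that $\omega_a(r)\sqrt{\log(\e+\psi(1/r))}\le\kappa_0$ for $r\le2\delta$. Let $\pi_y$ be the nearest point projection onto $\overline{B_\delta(y)}$, and put $a^y(x,z)=a(\pi_yx,z)$. This coefficient satisfies (A). Since $\pi_y$ is $1$-Lipschitz, $\omega_{a^y}(r)\le\omega_a(r\wedge2\delta)$, and so $[a^y]\le\kappa_0$.

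The martingale problem for the corresponding operator $\cL^y$ is therefore well-posed. As $\cL^yf=\cL f$ on $B_\delta(y)$, (F2) gives well-posedness for $\cL$. Uniqueness and Lemma \ref{Le:stab} show that $x\mapsto\mP_x$ is weakly continuous, and (F1) gives the strong Markov property. This proves (a).

\smallskip
\noindent{\bf Krylov-type estimate.} Constants may now also depend on $\omega_a$. The measure $\mathrm d\rho/\rho$ gives mass $\log2$ to each interval $[1/R_k,1/R_{k-1}]$, so \eqref{eq:SD} implies $\sum_k\omega_k^2<\infty$. By monotonicity $k\omega_k^2\to0$, that is, $\kappa(a)=0$.

Let $E$ be a Borel set, and put $\varphi(E)=\rho(|E|^{1/d}\wedge1)$, with $\rho(0)=0$. Denote by $\mE^y$ the expectation for the solution of $(\cL^y,\delta_y)$. For $r\le r_*$, let $\mu_r$ be the law of $X_{\tau_r}$ under this solution. Lemma \ref{Le:jump} gives $\|\hat\mu_r\|_2^2\lesssim r^{-d}$. Since $|\hat\mu_r|\le1$ and $2\gamma<d$, \eqref{eq:scale} yields
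\[
\Gamma(\mu_r)^2\lesssim\rho(r)^2\int_{|\xi|\le1/r}(r|\xi|)^{-2\gamma}\d\xi+\rho(r)^2\|\hat\mu_r\|_2^2\lesssim r^{-d}\rho(r)^2 .
\]
Let $n\to\infty$ in \eqref{eq:growth} for $a^y$. It follows that the occupation measure of $X_{\tau_r+\cdot}$, with $\lambda=\lambda_0$, has a density of $L^2$ norm $\lesssim r^{-d/2}\rho(r)$, uniformly in $y$. Splitting time at $\tau_r$, we get
\[
\mE^y\int_0^\infty\e^{-\lambda_0t}\1_E(X_t)\d t\lesssim\rho(r)\big(1+|E|^{1/2}r^{-d/2}\big).
\]
If $0<|E|\le r_*^d$, take $r=|E|^{1/d}$. If $|E|=0$, let $r\to0$. If $|E|>r_*^d$, use the trivial bound $1/\lambda_0$. In all cases the left side is $\lesssim\varphi(E)$.

Let $\tau'$ be the first time that $X_t$ or $X_{t-}$ lies outside $B_\delta(X_0)$. By (F2),
\[
\sup_y\mE_y\int_0^{\tau'}\e^{-\lambda_0t}\1_E(X_t)\d t\lesssim\varphi(E).
\]
By \eqref{eq:exit}, $\mP_y(\tau'\le t)\le Ct$ uniformly in $y$, so $\vartheta:=\sup_y\mE_y\e^{-\lambda_0\tau'}<1$. The successive iterates $\tau'_k$ of $\tau'$ satisfy $\mE_x\e^{-\lambda_0\tau'_k}\le\vartheta^k$, and in particular tend to infinity. The strong Markov property gives
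\[
\sup_x\mE_x\int_0^\infty\e^{-\lambda_0t}\1_E(X_t)\d t\lesssim\varphi(E)\sum_{k\ge0}\vartheta^k\lesssim\varphi(E).
\]
Hence $\sup_x\mE_x\int_0^1\1_E(X_t)\d t\lesssim\varphi(E)$. By the Markov property at integer times,
\[
\mE_x\int_0^\infty\e^{-\lambda t}\1_E(X_t)\d t\lesssim(1+\lambda^{-1})\varphi(E),\qquad\lambda>0.
\]
Apply this to $E=\{f>s\}$ and integrate in $s$. Since $\int_0^\infty\varphi(\{f>s\})\d s=\int_0^1f^*(r^d)\d\rho(r)$, we obtain \eqref{eq:Krylov}.
\end{proof}

\section{Counterexamples}\label{Sec:Ex}

\subsection{A family of coefficients}
Let $h$ and $\eta$ be as in Theorem \ref{Thm:2}, and let $\Theta\ge4$ be a constant to be fixed in Lemma \ref{Le:W}. For $j\in\mathbb Z$ put
\[
N_j=\psi^{-1}(\Theta^{2j}),\quad r_j=1/\psi^{-1}(\Theta^{2j+1}),\quad A_j=\{r_j<|z|\le r_{j-1}\},\quad e_j(x)=\cos(N_jx_1).
\]
By \eqref{eq:scale}, $N_{j+1}\ge\Theta N_j$. Let
\[
\Psi(N)=\int(1-\cos Nz_1)\,h(z)\,\nu(\mathrm dz).
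\]
Let $j_0\ge1$ be any integer so large that $N_{j_0}\ge1$ and $\Psi(N)\ge c_0\psi(N)/2$ for $N\ge N_{j_0}$. Take numbers $\eps_j>0$ and functions $g_j\in C_b^\infty$, $j\ge j_0$, with
\begin{equation}\label{eq:eps}
\Theta^{-1/2}\eps_j\le\eps_{j+1}\le\eps_j\le\eta,\qquad|g_j|\le1,
\end{equation}
and define
\begin{equation}\label{eq:a}
a(x,z)=h(z)(1-b(x,z)),\qquad b(x,z)=\sum_{j\ge j_0}\eps_je_j(x)g_j(x)\1_{A_j}(z).
\end{equation}
The sets $A_j$ are disjoint and symmetric. So $a$ is even in $z$, $|a-h|\le\eta h$, and $a(\cdot,z)\in C_b^\infty$. In particular $a$ satisfies (A) with $c_0/2$ in place of $c_0$. The constants in the next two lemmas do not depend on $\eta$, $j_0$, $(\eps_j)$ or $(g_j)$.

The first lemma says that $e_j$ acquires a bias of order $\eps_j$ in the direction of $g_j$.

\begin{lemma}\label{Le:W}
For a suitable $\Theta=\Theta(d,\psi,c_0,\rho_0)$ the following holds. For each $j\ge j_0$ and $\sigma\in\{-1,1\}$ there is $W_j\in C_b^\infty$ such that
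\[
\cL W_j\ge\frac38-\frac{\sigma e_j}{\eps_j}-(1-\sigma g_j),\qquad\|W_j\|_\infty\lesssim\eps_j^{-1}\Theta^{-2j}.
\]
\end{lemma}
\begin{proof}
In this proof the implicit constants are independent of $\Theta$. Consider the probability measure
\[
p_j(\mathrm dz)=\Psi(N_j)^{-1}(1-\cos N_jz_1)h(z)\nu(\mathrm dz).
\]
Let $i\ge1$. By \eqref{eq:nu2}, $p_j(|z|>r_{j-i})\lesssim\Theta^{1-2i}$. For $r=r_{j+i-1}$, \eqref{eq:scale} gives $\Theta^{2i-1}=\psi(1/r)/\psi(N_j)\lesssim(N_jr)^{-1}$. Using \eqref{eq:nu2} again,
\[
p_j(|z|\le r)\lesssim(N_jr)^2\Theta^{2i-1}\lesssim\Theta^{1-2i}.
\]
Thus $p_j(A_j^c)\lesssim\Theta^{-1}$, and $p_j(A_l)\lesssim\Theta^{-|j-l|}$ for $l\ne j$. Since $\eps_l\le\Theta^{|j-l|/2}\eps_j$,
\[
\Big|\int b(x,z)\,p_j(\mathrm dz)-\eps_je_j(x)g_j(x)\Big|\le C\eps_j\sum_{i\ge1}\Theta^{-i/2}\le\frac{\eps_j}{16},
\]
where the last inequality fixes $\Theta$.

As $a$ is even in $z$, we have $\cL e_j=-\Psi(N_j)e_j\,(1-\int b\d p_j)$. Hence
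\[
\cL\Big(\frac{\sigma e_j}{\eps_j\Psi(N_j)}\Big)\ge-\frac{\sigma e_j}{\eps_j}+\sigma g_je_j^2-\frac1{16}.
\]
Let $\tilde e_j(x)=\cos(2N_jx_1)$. The same computation, using only $|b|\le\frac18$, gives
\[
\cL\Big(\frac{\tilde e_j}{2\Psi(2N_j)}\Big)\ge-\frac{\tilde e_j}2-\frac1{16}.
\]
Finally, $\sigma g_je_j^2=e_j^2-(1-\sigma g_j)e_j^2\ge\frac12+\frac12\tilde e_j-(1-\sigma g_j)$. So we may take
\[
W_j=\frac{\sigma e_j}{\eps_j\Psi(N_j)}+\frac{\tilde e_j}{2\Psi(2N_j)}.\qedhere
\]
\end{proof}

Fix a smooth, odd, non-decreasing $F:\mR\to[-1,1]$ with $F=1$ on $[\frac14,\infty)$. For an interval of integers $I=\{p,\dots,q\}$ with $j_0\le p\le q$, put
\[
s_I=\sum_{j\in I}\eps_j^2,\qquad S_I=\frac1{s_I}\sum_{j\in I}\eps_je_j .
\]
The second lemma says that, when $s_I$ is large, these small biases decide the sign of $S_I$.

\begin{lemma}\label{Le:maj}
There is $C_*\ge1$ with the following property. Let $\sigma\in\{-1,1\}$, and suppose that $\tilde V\in C_b^\infty$ satisfies
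\[
1-\sigma g_j\le\tfrac18+\cL\tilde V\quad\text{for all }j\in I,\qquad\|\tilde V\|_\infty\le\Theta^{-2q}.
\]
Then there is $V\in C_b^\infty$ with
\[
1-\sigma F(S_I)\le\frac{C_*}{s_I}+\cL V,\qquad\|V\|_\infty\le\frac{C_*}{s_I}\Theta^{-2p}.
\]
\end{lemma}
\begin{proof}
Write $s=s_I$ and $U_j=W_j+\tilde V$. By Lemma \ref{Le:W}, for $j\in I$,
\begin{equation}\label{eq:U}
\cL U_j\ge\frac14-\frac{\sigma e_j}{\eps_j},\qquad\|U_j\|_\infty\lesssim\eps_j^{-1}\Theta^{-2j}.
\end{equation}
For $p\le j\le q+1$ define
\[
Y_j=\frac14-\frac1s\sum_{p\le i<j}\eps_i^2\Big(\frac14-\frac{\sigma e_i}{\eps_i}\Big),\qquad\chi_j=F'(Y_j)\ge0 .
\]
Then $F(Y_p)=1$, $F(Y_{q+1})=\sigma F(S_I)$ and $|Y_{j+1}-Y_j|\le2\eps_j/s$. Taylor's formula and \eqref{eq:U} give
\begin{equation}\label{eq:taylor}
F(Y_j)-F(Y_{j+1})\le\frac{\eps_j^2}s\,\chi_j\cL U_j+\frac{C\eps_j^2}{s^2}.
\end{equation}

We next move $\chi_j$ inside the operator. By \eqref{eq:nu1} and \eqref{eq:eps},
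\[
\int|\delta_z\chi_j(x)|\,\nu(\mathrm dz)\lesssim\frac1s\sum_{p\le i<j}\eps_i\int(1\wedge N_i|z|)\,\nu(\mathrm dz)\lesssim\frac1s\sum_{p\le i<j}\eps_i\Theta^{2i}\lesssim\frac{\eps_j\Theta^{2j}}s .
\]
Together with \eqref{eq:U}, this yields
\[
|\cL(\chi_jU_j)(x)-\chi_j(x)\cL U_j(x)|=\Big|\int\delta_z\chi_j(x)\,U_j(x+z)\,a(x,z)\,\nu(\mathrm dz)\Big|\lesssim\frac1s .
\]
Insert this into \eqref{eq:taylor} and sum over $j\in I$. We obtain $1-\sigma F(S_I)\le C/s+\cL V$, where
\[
V=\frac1s\sum_{j\in I}\eps_j^2\chi_jU_j,\qquad\|V\|_\infty\lesssim\frac1s\sum_{j\in I}\eps_j\Theta^{-2j}\lesssim\frac{\Theta^{-2p}}s .\qedhere
\]
\end{proof}

\subsection{Non-uniqueness}
\begin{proof}[Proof of Theorem \ref{Thm:2}(a)]
Take $\eps_j=4\sqrt{C_*/j}$ and $j_0=2^{k_0}$, with $k_0$ so large that $j_0$ is admissible and $\eps_{j_0}\le\eta$. For $k\ge k_0$ put
\[
I_k=\{2^k,\dots,2^{k+1}-1\},\qquad F_k=F(S_{I_k}),\qquad g_j=F_{k+1}\quad(j\in I_k).
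\]
Then \eqref{eq:eps} holds and $s_{I_k}\ge8C_*$. Define $a$ by \eqref{eq:a}.

\smallskip
\noindent{\bf Step 1: the modulus of continuity.} For $j\in I_k$ we have $2^{k+2}\le4j$, so
\[
\|\nabla(e_jg_j)\|_\infty\lesssim N_j+\sum_{i\in I_{k+1}}N_i\lesssim N_{4j}.
\]
Let $|x-y|\le r$, where $1/N_{n+1}<r\le1/N_n$ and $n\ge1$, and let $z\in A_j$ with $j\ge j_0$. If $j\ge n/8$, then $|b(x,z)-b(y,z)|\le2\eps_j\lesssim n^{-1/2}$. If $j<n/8$, the same difference is $\lesssim N_{4j}/N_n\le\Theta^{-n/2}$. Hence $\omega_a(r)\lesssim n^{-1/2}$. Since $\log\psi(1/r)\le(2n+2)\log\Theta$, we conclude that $\kappa(a)\le\kappa_1(d,\psi,c_0,\rho_0)$.

\smallskip
\noindent{\bf Step 2: two approximations.} For $n\ge k_0$ and $\sigma\in\{-1,1\}$, define $a^{n,\sigma}$ by \eqref{eq:a}, with $g_j$ replaced by the constant $\sigma$ for all $j\ge2^n$. Let $\cL^{n,\sigma}$ be the corresponding operator. Note that $\|a^{n,\sigma}-a\|_\infty\lesssim2^{-n/2}$.

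We claim that for $k_0\le k\le n$ there is $V_k=V_k^{n,\sigma}\in C_b^\infty$ with
\begin{equation}\label{eq:ind}
1-\sigma F_k\le\tfrac18+\cL^{n,\sigma}V_k,\qquad\|V_k\|_\infty\le\Theta^{-2^{k+1}}.
\end{equation}
For $k=n$, apply Lemma \ref{Le:maj} to $\cL^{n,\sigma}$ with $I=I_n$ and $\tilde V=0$. Suppose that $k<n$ and \eqref{eq:ind} holds for $k+1$. Since $g_j=F_{k+1}$ on $I_k$, Lemma \ref{Le:maj} applies with $I=I_k$ and $\tilde V=V_{k+1}$, and gives \eqref{eq:ind} for $k$. The claim follows by downward induction.

\smallskip
\noindent{\bf Step 3: two limits.} Fix $\mu$. As $a^{n,\sigma}$ is continuous in $x$, the problem $(\cL^{n,\sigma},\mu)$ has a solution $\mP^{n,\sigma}$. By \eqref{eq:ind} and the martingale property,
\[
\sigma\,\mE^{n,\sigma}\int_0^tF_k(X_s)\d s\ge\frac{7t}8-2\Theta^{-2^{k+1}},\qquad k_0\le k\le n,\quad t>0.
\]
By Lemma \ref{Le:stab}, a subsequence of $(\mP^{n,\sigma})_n$ converges to a solution $\mP^\sigma$ of $(\cL,\mu)$. The function $F_k$ is bounded, continuous and independent of $n$ and $\sigma$. So the last inequality holds under $\mP^\sigma$ for every $k\ge k_0$. For any $t>0$ and all large $k$, the expectation of $\int_0^tF_k(X_s)\d s$ is therefore positive under $\mP^{+1}$ and negative under $\mP^{-1}$. The two solutions are different.
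\end{proof}

\subsection{Singular occupation measures}
\begin{proof}[Proof of Theorem \ref{Thm:2}(b)]
Take $g_j=1$ and $\eps_j=\frac{c_0}2\omega(1/N_j)$. Since $\rho(1/N_j)=\Theta^{-2j}$, the hypotheses on $\omega$ give \eqref{eq:eps} for large $j_0$, and also $\sum_j\eps_j^2=\infty$. Define $a$ by \eqref{eq:a}. By \eqref{eq:scale}, $\rho(r)/r^2$ is non-increasing, and hence so is $\omega(r)/r$. Thus, for $r\le1$,
\[
\omega_a(r)\le\tfrac12\sup_{j\ge j_0}\omega(1/N_j)(2\wedge N_jr)\le\omega(r).
\]

Write $s_n$ and $S_n$ for $s_I$ and $S_I$ when $I=\{j_0,\dots,n\}$. Lemma \ref{Le:maj}, with $\sigma=1$ and $\tilde V=0$, shows that every solution of the martingale problem satisfies
\begin{equation}\label{eq:sing1}
\mE\int_0^t\big(1-F(S_n(X_s))\big)\d s\le\frac{C_*(t+2)}{s_n}.
\end{equation}
On the other hand, $|\int_{-M}^Me_ie_j\d x_1|\le3/N_j$ for $i<j$ and $M>0$. Since $\sum_{j\ge j_0}(j-j_0)/N_j\lesssim1$,
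\begin{equation}\label{eq:sing2}
\int_{-M}^MS_n^2\d x_1\le\frac{2M}{s_n}+\frac C{s_n^2}.
\end{equation}
Choose $n_k$ with $s_{n_k}\ge2^k$, and let $E=\{x:\lim_kF(S_{n_k}(x))=1\}$. Summing \eqref{eq:sing2} along $(n_k)$ shows that $S_{n_k}\to0$ Lebesgue almost everywhere. As $F(0)=0$, we get $|E|=0$. The integrand in \eqref{eq:sing1} is non-negative. Summing along $(n_k)$ therefore shows that, almost surely, $X_s\in E$ for almost every $s$.
\end{proof}

It remains to specialize to the operator $L$.

\begin{proof}[Proof of Corollary \ref{Cor:L}]
Take the gamma subordinator, with L\'evy measure $t^{-1}\e^{-t}\d t$. Then $\psi(R)=\log(1+R^2)$ and
\[
|z|^dJ(z)=\pi^{-d/2}\int_0^\infty s^{d/2-1}\e^{-s-|z|^2/(4s)}\d s\asymp1,\qquad0<|z|<1.
\]
So $h(z)=\1_{B_1}(z)/(|z|^dJ(z))$, with $h(0)=1$, is even and satisfies (A). The operator $L$ is \eqref{eq:cL} with coefficient $ah$, and $\log\psi(1/r)\sim\ell(r)$ as $r\to0$. Parts (a) and (b) now follow from Theorems \ref{Thm:1}(a) and \ref{Thm:2}(a).

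In (c), condition \eqref{eq:SD} holds because $\int^\infty t^{-2\theta}\d t<\infty$. Moreover, $\rho(s^{1/d})\asymp1/\log(\e/s)$ on $(0,1]$. By the layer cake formula, the right side of \eqref{eq:Krylov} is comparable to the one stated.
\end{proof}

\end{document}
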